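\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\d}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\En}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The singular Allen--Cahn equation with jumps]{A short proof of well-posedness for the Allen--Cahn equation with singular potential and jump-diffusion noise}
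\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of strong well-posedness for the Allen--Cahn equation with a singular potential and multiplicative Wiener and Poisson noise, a problem studied by Di Primio, Fritz, Scarpa and Zanella. The Moreau envelope of the potential gains no more energy in a jump than the potential itself gains at the resolvent. Hence the plain Yosida scheme satisfies the energy estimate, and no correction of the jumps is needed. We also show by examples that the original statement fails for Dirichlet conditions, and in two of its assertions on moments of order greater than two. We prove these parts under additional hypotheses which allow the Flory--Huggins potential. The results on invariant measures follow from the same estimates.
\end{abstract}
\maketitle

\section{Introduction}

Damage in biological tissue accumulates through small persistent fluctuations and through sudden localized events, while repair acts against both. Di Primio, Fritz, Scarpa and Zanella \cite{DFSZ} describe the damage level $u$ in a domain $\OO$ by the equation
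\begin{equation}\label{eq:AC}
\d u-\eps\Delta u\,\d t+\big(\Psi'(u)+F(u)\big)\,\d t
=G(u)\,\d W+\int_Z J(u^-,z)\,\bar\mu(\d t,\d z),\qquad u(0)=u_0,
\end{equation}
with homogeneous Neumann or Dirichlet conditions. Here $F$ is Lipschitz, and $\Psi$ is a convex potential on $(0,L)$ whose derivative blows up at the finite endpoints. The main example, with $L=1$, is the convex part of the Flory--Huggins potential,
\begin{equation}\label{eq:FH}
\Psi(s)=\theta\big(s\ln s+(1-s)\ln(1-s)+\ln2\big),\qquad\theta>0.
\end{equation}

For Wiener noise, well-posedness is due to Bertacco \cite{Ber}, and the long-time behavior was studied by Scarpa and Zanella \cite{SZ}. To our knowledge, the only treatment of \eqref{eq:AC} with jumps is \cite{DFSZ}. The difficulty is that the noise is adapted to $\Psi$ only inside $(0,L)$, and solutions of the Yosida approximation leave this interval. In \cite{DFSZ} a $\lambda$-dependent correction is subtracted from the jump coefficient, so that every approximate jump lands in $(0,L)$. The hypotheses are then verified again for the corrected coefficient, and $\Psi_\lambda''$ is estimated along each jump.

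Our observation is that the landing point is irrelevant. If $\Psi_\lambda$ is the Moreau envelope and $R_\lambda$ the resolvent, then
\begin{equation}\label{eq:idea}
\Psi_\lambda(s+h)-\Psi_\lambda(s)\le\Psi(R_\lambda s+h)-\Psi(R_\lambda s).
\end{equation}
This takes one line to prove, and it lets us apply the hypotheses on $J$ exactly as they are given. The correction and the estimates attached to it disappear. The approximate problem is covered by the classical Lipschitz theory, and one comparison gives convergence, uniqueness and continuous dependence.

The other ingredients are known. The composition of the noise with the resolvent is taken from \cite{DFSZ}. The Cauchy estimate for Yosida approximations is classical \cite{Bre}. It\^o's formula for the Moreau envelope is a standard tool for stochastic variational inequalities; see \cite{BR}, and \cite{Zal} for jumps in finite dimension. For an indicator function, \eqref{eq:idea} is the elementary distance inequality familiar from invariance problems for convex sets. We claim only its use in the present problem.

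The well-posedness theorem \cite[Theorem 2.4]{DFSZ} cannot be proved exactly as printed, because three of its assertions are false in that generality (Proposition \ref{prop:false}). Our results compare with it as follows.
\begin{itemize}
\item For Neumann conditions and square-integrable data, we prove the whole theorem under the original assumptions.
\item For moments of order $r\in(2,4]$, existence, uniqueness and the $L^r$ bound on $u$ also need nothing more. The higher energy moments and the Lipschitz dependence in $L^r$ can fail. We prove each under an $r$-th moment version of an assumption on $J$.
\item For Dirichlet conditions, which \cite{DFSZ} declares analogous, a solution need not exist. We prove the theorem under a condition on the singularity at $0$ that \eqref{eq:FH} satisfies.
\end{itemize}
The added hypotheses cannot simply be omitted, but we do not claim that they are optimal.

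\smallskip
\textbf{Plan of the paper.} Section \ref{sec:prelim} fixes the setting and states the results. Well-posedness is proved in Section \ref{sec:wp}. Section \ref{sec:inv} deduces the long-time behavior, and Section \ref{sec:ex} gives the counterexamples.

\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Mathematical preliminaries and notation}
Let $H=L^2(\OO)$, with norm $\|\cdot\|$ and scalar product $(\cdot,\cdot)$. In the Neumann case $V=H^1(\OO)$. In the Dirichlet case $V=H^1_0(\OO)$, with norm $\|\nabla\cdot\|$. We define $A:V\to V^*$ by $\langle Ay,y'\rangle=\eps(\nabla y,\nabla y')$, and we put
\[
\mathcal X_r=L^r\big(\Omega;L^\infty(0,T;H)\cap L^2(0,T;V)\big).
\]
The filtered space $(\Omega,\mathscr F,(\mathscr F_t),\P)$ satisfies the usual conditions. Relative to this filtration, $W$ is a cylindrical Wiener process on a separable Hilbert space $U$ with orthonormal basis $(e_k)$, and $\mu$ is the Poisson measure of (A5) below. Coefficients are jointly measurable, and stochastic integrands are evaluated at left limits. For predictable $a$ and $f$, with values in $U$ and $\R$, we write
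\[
M_{a,f}(t)=\int_0^t(a,\d W)_U+\int_0^t\!\!\int_Zf\,\bar\mu(\d s,\d z).
\]
Besides finite-dimensional stochastic calculus, the proof of well-posedness uses three standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item \emph{Lipschitz equations} (\cite{Gy}, \cite[Theorem 1.2]{BLZ}). Let $h:H\to H$, $B:H\to\mathscr L^2(U,H)$ and $N:H\to L^2(Z,\nu;H)$ be Lipschitz. For every initial datum in $L^2(\Omega,\mathscr F_0;H)$, the equation
\[
\d y+(Ay+h(y))\,\d t=B(y)\,\d W+\int_ZN(y^-)\,\bar\mu(\d t,\d z)
\]
has a unique adapted c\`adl\`ag $H$-valued solution in $\mathcal X_2$.

\item \emph{It\^o's formula for the square} \cite{GK}. Let $y\in\mathcal X_2$ be adapted and c\`adl\`ag, and let it satisfy such an equation with square-integrable processes $h,B,N$ as coefficients. Then
\[
\|y(t)\|^2+2\eps\int_0^t\|\nabla y\|^2
=\|y(0)\|^2+\int_0^t\Big(\|B\|_{\mathscr L^2}^2+\int_Z\|N\|^2\,\d\nu-2(y,h)\Big)+M_{a,f}(t),
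\]
where $a=2B^*y$ and $f=2(y,N)+\|N\|^2$.

\item \emph{Maximal inequalities} (\cite{Nov}; see also \cite{MR}). For $q\in[1,2]$,
\begin{align*}
\E\sup_{t\le T}|M_{a,f}|^q&\le C_q\,\E\Big(\int_0^T\Big(\|a\|_U^2+\int_Zf^2\,\d\nu\Big)\Big)^{q/2},\\
\E\sup_{t\le T}|M_{0,f}|^q&\le C_q\,\E\int_0^T\!\!\int_Z|f|^q\,\d\nu .
\end{align*}
\end{enumerate}

\subsection{Assumptions}
We write $\beta=\Psi'$ and $\En(v)=\int_\OO\Psi(v)\,\d x$. We denote by $\Gamma$ the set of $v\in H$ with $0\le v\le L$ almost everywhere. The following are the assumptions of \cite{DFSZ}, with the convention $\infty\cdot0=0$.

\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item The domain $\OO\subset\R^d$, $d\in\{2,3\}$, is smooth and bounded, and $\eps>0$.

\item The function $\Psi:\R\to[0,+\infty]$ is convex and lower semicontinuous, with single-valued subdifferential. The interior of its domain is $(0,L)$, with $L\in(0,+\infty]$. On this interval $\Psi$ is $C^2$, $\Psi''$ is convex, and $s\beta(s)\ge C_0s^2-C_1$ with $C_0,C_1>0$.

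\item The function $F:\R\to\R$ is Lipschitz with constant $\sqrt{C_F}$.

\item The map $G:\Gamma\to\mathscr L^2(U,H)$ satisfies, for $v,v'\in\Gamma$,
\[
\|G(v)-G(v')\|_{\mathscr L^2}^2\le C_G\|v-v'\|^2,\qquad
\sum_k\int_\OO\Psi''(v)|G(v)e_k|^2\,\d x\le C_G(1+\En(v)).
\]

\item The measure $\mu$ is a time-homogeneous Poisson random measure on a Blackwell space $Z$, with $\sigma$-finite intensity $\nu$, and $\bar\mu=\mu-\d t\otimes\nu$.

\item There are $\delta\in(0,1]$ and $C_J>0$ with the following properties. Put $\underline v=\delta v$. Put $\overline v=(1-\delta)L+\delta v$ if $L<\infty$, and $\overline v=C_J(1+v)$ if $L=\infty$. The map $J:\Gamma\times Z\to H$ satisfies, for $v,v'\in\Gamma$,
\begin{enumerate}[(i)]
\item $\int_Z\|J(v,z)-J(v',z)\|^2\,\nu(\d z)\le C_J\|v-v'\|^2$;
\item $\underline v\le v+J(v,z)\le\overline v$ almost everywhere, for every $z\in Z$;
\item $\int_Z\int_\OO\Psi''(y)|J(v,z)|^2\,\d x\,\nu(\d z)\le C_J(1+\En(v))$ for $y=\underline v$ and for $y=\overline v$.
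\end{enumerate}
\end{enumerate}

\begin{remark}
A nonempty subdifferential at an endpoint of the domain is a half-line. Single-valuedness therefore means that $\beta(0^+)=-\infty$, and that $\beta(L^-)=+\infty$ if $L<\infty$. This is how the assumption is used in \cite{DFSZ}. We also record the growth bounds
\begin{equation}\label{eq:growth}
\begin{gathered}
\|G(v)\|_{\mathscr L^2}^2\le\widetilde C_G(1+\|v\|^2),\qquad
\int_Z\|J(v,z)\|^2\,\nu(\d z)\le\widetilde C_J(1+\|v\|^2),\\
\|J(v,z)\|\le C(1+\|v\|).
\end{gathered}
\end{equation}
The first two follow from the Lipschitz conditions, since (A6)(iii) makes the integral finite when $v$ is a small positive constant. The third follows from (A6)(ii).
\end{remark}

Set
\[
Q(v,z)=\frac12\int_\OO\big(\Psi''(\underline v)+\Psi''(\overline v)\big)|J(v,z)|^2\,\d x,
\qquad\text{so that}\qquad\int_ZQ(v,z)\,\nu(\d z)\le C_J(1+\En(v)).
\]
The next three conditions are in force only where they are mentioned.
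\begin{enumerate}
\item[\textbf{(D)}] There is $\zeta\in H^1_0(\OO)$ with $0<\zeta<L$ almost everywhere, $\beta(\zeta)\in H$ and $\Psi''(\zeta)|\nabla\zeta|^2\in L^1(\OO)$.
\item[\textbf{(E$_r$)}] $\int_Z\min\{Q(v,z),\En(v+J(v,z))\}^{r/2}\,\nu(\d z)\le C(1+\En(v))^{r/2}$ for $v\in\Gamma$.
\item[\textbf{(L$_r$)}] $\int_Z\|J(v,z)-J(v',z)\|^r\,\nu(\d z)\le C\|v-v'\|^r$ for $v,v'\in\Gamma$.
\end{enumerate}

\begin{remark}
Conditions (E$_2$) and (L$_2$) are contained in (A6). Condition (E$_r$) follows from (A6) for every $r\ge 2$ if $\En(v+J(v,z))\le C(1+\En(v))$, in particular if $\Psi$ is bounded on $(0,L)$. Condition (L$_r$) holds if $J(\cdot,z)$ has a Lipschitz constant belonging to $L^r(Z,\nu)$. Condition (D) holds if $\Psi''(s)\le Cs^{-1-\alpha}$ near $0$ for some $\alpha\in(0,1/3)$: take $\zeta=c\dist(\cdot,\partial\OO)^{3/2}$ with $c$ small. Thus (D) and (E$_r$) are automatic for \eqref{eq:FH}.
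\end{remark}

\subsection{Main results}

\begin{defin}
A \emph{solution} is an adapted c\`adl\`ag $H$-valued process $u\in\mathcal X_2$ such that $0<u<L$ almost everywhere in $\Omega\times(0,T)\times\OO$, $\beta(u)\in L^2(\Omega;L^2(0,T;H))$, and, almost surely for all $t\in[0,T]$,
\[
u(t)+\int_0^t\big(Au+\beta(u)+F(u)\big)\,\d s
=u_0+\int_0^tG(u)\,\d W+\int_0^t\!\!\int_ZJ(u^-,z)\,\bar\mu(\d s,\d z)\quad\text{in }V^*.
\]
\end{defin}

\begin{thm}\label{thm:wp}
Assume \textup{(A1)--(A6)}, and in the Dirichlet case also \textup{(D)}. Let $p\ge2$ and $r=\min\{4,p\}$. Let $u_0\in L^p(\Omega,\mathscr F_0;H)$ satisfy $\E\,\En(u_0)<\infty$. Then \eqref{eq:AC} has a unique solution $u$, and the following hold.
\begin{enumerate}[\upshape(a)]
\item The solution belongs to $\mathcal X_r$.
\item If $\En(u_0)\in L^{r/2}(\Omega)$ and \textup{(E$_r$)} holds, then
\[
\Psi(u)\in L^{r/2}(\Omega;L^\infty(0,T;L^1(\OO))),\qquad\Psi'(u)\in L^r(\Omega;L^2(0,T;H)).
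\]
\item If \textup{(L$_r$)} holds, the solutions with two such data satisfy
\[
\|u_1-u_2\|_{\mathcal X_r}\le C\|u_{01}-u_{02}\|_{L^r(\Omega;H)}.
\]
\end{enumerate}
In particular, \textup{(b)} and \textup{(c)} always hold with $r=2$.
\end{thm}

In \cite{DFSZ} the initial condition involves $\Phi(s)=\Psi(s)+\int_0^sF$ in place of $\Psi$. The two forms are equivalent, because $\Phi-\Psi$ grows at most quadratically and $u_0\in L^r(\Omega;H)$.

For the long-time behavior, let $\A=\{x\in H:\En(x)<\infty\}$, with the metric of $H$, and let $\A_{\rm str}=\{x\in\A\cap V:\beta(x)\in H\}$. Let $u^x$ be the solution starting from $x\in\A$, and set $P_t\varphi(x)=\E\varphi(u^x(t))$. We denote by $\rho_1$ the first Dirichlet eigenvalue of $-\Delta$, and by $K_2$ a constant such that $\|y\|\le K_2\|y\|_V$. The next statement is \cite[Theorem 2.5]{DFSZ}, with (D) added in the Dirichlet case.

\begin{thm}\label{thm:inv}
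Assume \textup{(A1)--(A6)}, and in the Dirichlet case also \textup{(D)}. If $L=\infty$, assume that $s\Phi'(s)\ge C_0s^2-C_1$ with $\min\{\eps,C_0\}>K_2(\widetilde C_G/2+\widetilde C_J)$. Then $(P_t)$ has an ergodic invariant measure, and every invariant measure is concentrated on $\A_{\rm str}$. In the Dirichlet case, if also $\eps\rho_1>C_G/2+C_J+\sqrt{C_F}$, the invariant measure is unique, and it is strongly and exponentially mixing.
\end{thm}

\begin{prop}\label{prop:false}
Each of the following occurs for some coefficients satisfying \textup{(A1)--(A6)}. In \textup{(ii)} and \textup{(iii)}, the conditions are of Neumann type and $r\in(2,4]$ is arbitrary.
\begin{enumerate}[\upshape(i)]
\item The Dirichlet problem has no solution.
\item The estimate in Theorem \ref{thm:wp}\textup{(c)} fails, with the potential \eqref{eq:FH} and constant data.
\item Both conclusions of Theorem \ref{thm:wp}\textup{(b)} fail, although $u_0\in L^r(\Omega;H)$ and $\En(u_0)\in L^{r/2}(\Omega)$.
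\end{enumerate}
\end{prop}

\section{Proof of Theorem \ref{thm:wp}}\label{sec:wp}

Throughout, $\lambda\in(0,1]$ is small and constants do not depend on it. If $L=\infty$ we suppose for now that $C_J\ge1$, so that $\underline v\le v\le\overline v$ in all cases. The remaining case is settled in Remark \ref{rem:small}.

\subsection{An approximated problem}
By (A2), the map $s\mapsto s+\lambda\beta(s)$ is a $C^1$ diffeomorphism of $(0,L)$ onto $\R$. Its inverse $R_\lambda$ is increasing and $1$-Lipschitz. Since $R_\lambda(s_*+\lambda\beta(s_*))=s_*$ for a fixed $s_*\in(0,L)$, we have $|R_\lambda s|\le|s|+C$. Put $\beta_\lambda=\beta\circ R_\lambda$ and
\begin{equation}\label{eq:moreau}
\Psi_\lambda(s)=\min_{\sigma}\Big\{\Psi(\sigma)+\frac{|s-\sigma|^2}{2\lambda}\Big\},\qquad
\En_\lambda(y)=\int_\OO\Psi_\lambda(y)\,\d x .
\end{equation}
The minimum is attained at $\sigma=R_\lambda s$. Consequently $\Psi\circ R_\lambda\le\Psi_\lambda\le\Psi$, and $\Psi_\lambda$ is $C^2$ with
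\begin{equation}\label{eq:der}
\Psi_\lambda'=\beta_\lambda,\qquad
0\le\Psi_\lambda''=\frac{\Psi''\circ R_\lambda}{1+\lambda\Psi''\circ R_\lambda}\le\min\Big\{\frac1\lambda,\ \Psi''\circ R_\lambda\Big\}.
\end{equation}

\begin{lem}\label{lem:key}
Let $y\in H$, $z\in Z$, $v=R_\lambda y$ and $J=J(v,z)$. Then
\[
\En_\lambda(y+J)-\En_\lambda(y)\le\En(v+J)-\En(v)\le(\beta(v),J)+Q(v,z).
\]
\end{lem}

\begin{proof}
Use $v+J$ as a competitor in the minimum that defines $\Psi_\lambda(y+J)$:
\[
\Psi_\lambda(y+J)\le\Psi(v+J)+\frac{|y-v|^2}{2\lambda}=\Psi(v+J)+\Psi_\lambda(y)-\Psi(v).
\]
This gives the first inequality. The second is Taylor's formula: $v$ and $v+J$ lie in $[\underline v,\overline v]\subset(0,L)$, where the convex function $\Psi''$ is at most $\Psi''(\underline v)+\Psi''(\overline v)$.
\end{proof}

By (F1), there is a unique $u_\lambda\in\mathcal X_2$ with $u_\lambda(0)=u_0$ and
\begin{equation}\label{eq:approx}
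\d u_\lambda+\big(Au_\lambda+\xi_\lambda+F(u_\lambda)\big)\,\d t
=G(v_\lambda)\,\d W+\int_ZJ(v_\lambda^-,z)\,\bar\mu(\d t,\d z),
\end{equation}
where $v_\lambda=R_\lambda u_\lambda$ and $\xi_\lambda=\beta(v_\lambda)$. Note that $u_\lambda=v_\lambda+\lambda\xi_\lambda$. A solution of \eqref{eq:AC} satisfies the same relations with $\lambda=0$.

\subsection{Uniform estimates}
The following form of Gronwall's lemma closes all three estimates.

\begin{lem}\label{lem:gron}
Let $q\in[1,2]$ and let $Y\ge0$ be a random variable. Let $X\ge0$ be adapted and c\`adl\`ag, and let $D$ be adapted, continuous and nondecreasing with $D(0)=0$. Put
\[
S(t)=\sup_{s\le t}X(s)+D(t),\qquad I(t)=Y+\int_0^tX .
\]
Suppose that $|f|\le b+g$ with predictable $b,g\ge0$, and that on $[0,T]$
\[
X+D\le KI+M_{a,f},\qquad
\int_0^\cdot\Big(\|a\|_U^2+\int_Zb^2\,\d\nu\Big)\le KSI,\qquad
\int_0^\cdot\!\!\int_Zg^q\,\d\nu\le KS^{q-1}I .
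\]
Then $\E S(T)^q+\E\sup_{t\le T}|M_{a,f}|^q\le C\,\E Y^q$, with $C=C(q,K,T)$.
\end{lem}

\begin{proof}
We may assume $\E Y^q<\infty$. Let $\tau_n=\inf\{s:S(s)>n\}$ and $\tau=t\wedge\tau_n$. Then $S(\tau^-)\le n$, where $S(0^-)=0$. The two integrals in the hypothesis are continuous in time, so their bounds hold with $S(\tau^-)$ in place of $S(\tau)$. Split $f$ according to whether $|f|\le2b$ or not; in the second case $|f|\le2g$. By (F3),
\[
\E\sup_{s\le\tau}|M_{a,f}|^q\le C\,\E\Big[\big(S(\tau^-)I(\tau)\big)^{q/2}+S(\tau^-)^{q-1}I(\tau)\Big].
\]
Since $S(\tau)\le2KI(\tau)+2\sup_{s\le\tau}|M_{a,f}|$, Young's inequality gives
\[
\E S(\tau)^q\le\tfrac12\E S(\tau^-)^q+C\,\E I(\tau)^q<\infty .
\]
Hence $\E S(t\wedge\tau_n)^q\le C\,\E Y^q+C\int_0^t\E S(s\wedge\tau_n)^q\,\d s$. Apply Gronwall's lemma and let $n\to\infty$. The bound on $M_{a,f}$ then follows from the first display.
\end{proof}

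In the first two estimates we drop the index from $u_\lambda,v_\lambda,\xi_\lambda$, and we write $J=J(v,z)$.

\medskip\noindent\emph{First estimate.}
Apply (F2) to $u$. We have $u\xi=v\beta(v)+\lambda\xi^2\ge-C_1$. By \eqref{eq:growth}, the other drift terms are at most $C(1+\|u\|^2)$, and $|f|\le b:=C(1+\|u\|)\|J\|$. So Lemma \ref{lem:gron} applies with $X=1+\|u\|^2$, $D=2\eps\int_0^\cdot\|\nabla u\|^2$, $Y=1+\|u_0\|^2$, $g=0$ and $q=r/2$. It yields
\begin{equation}\label{eq:first}
\|u_\lambda\|_{\mathcal X_r}\le C\big(1+\|u_0\|_{L^r(\Omega;H)}\big).
\end{equation}

\medskip\noindent\emph{Second estimate.}
We use an energy density $\psi(x,s)$, depending on $\lambda$, which is $C^2$ in $s$ and satisfies $\psi(x,0)=\Psi_\lambda(0)$ and
\begin{equation}\label{eq:psi}
\begin{gathered}
0\le\psi_{ss}\le\Psi_\lambda'',\qquad|\psi_s-\beta_\lambda|\le m(x),\\
\psi_s(\cdot,y)\in V\quad\text{and}\quad\langle Ay,\psi_s(\cdot,y)\rangle\ge-C\qquad\text{for all }y\in V,
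\end{gathered}
\end{equation}
where $m\in H$ does not depend on $\lambda$. \emph{In the Neumann case we simply take $\psi=\Psi_\lambda$ and $m=0$.} The Dirichlet case is treated in Subsection \ref{ssec:dir}.

Put $\Lambda(y)=\int_\OO\psi(x,y)\,\d x$, so that $|\Lambda(y)-\En_\lambda(y)|\le\|m\|\|y\|$. With
\[
\eta=\psi_s(\cdot,u),\qquad a=G(v)^*\eta,\qquad f=\Lambda(u+J)-\Lambda(u),
\]
we have the It\^o inequality
\begin{multline}\label{eq:ito}
\Lambda(u(t))+\int_0^t(\eta,\xi+F(u))\le\Lambda(u_0)+Ct+M_{a,f}(t)\\
+\int_0^t\Big(\frac12\sum_k\int_\OO\psi_{ss}(x,u)|G(v)e_k|^2\,\d x+\int_Z\big(f-(\eta,J)\big)\,\d\nu\Big).
\end{multline}
To prove it, let $\Pi_n$ be the projection onto the first $n$ eigenfunctions of $A$. Apply the finite-dimensional It\^o formula to $\Lambda(\Pi_nu)$. As $\Pi_n$ commutes with $A$, the Laplacian contributes $-\langle A\Pi_nu,\psi_s(\cdot,\Pi_nu)\rangle\le C$. Now let $n\to\infty$ with $\lambda$ fixed. The paths of $u$ are bounded in $H$, $\Pi_n\to\mathrm{Id}$ strongly, and $\psi_{ss}$ is bounded and continuous in $s$. The jump integrands are dominated by $C_\lambda(1+\|u\|)\|J\|$, and their second-order remainders by $\|J\|^2/\lambda$. By dominated convergence, almost surely the time integrals converge, and the stochastic integrands converge in $L^2(0,T;U)$ and $L^2((0,T)\times Z)$. The stochastic integrals then converge in probability, and \eqref{eq:ito} follows.

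Since $\psi$ and $\Psi_\lambda-\psi$ are convex in $s$, Lemma \ref{lem:key} gives
\begin{equation}\label{eq:jump}
\begin{gathered}
0\le f-(\eta,J)\le\En_\lambda(u+J)-\En_\lambda(u)-(\xi,J)\le Q(v,z),\\
f\le\En(v+J)+\|m\|\|J\| .
\end{gathered}
\end{equation}
By \eqref{eq:der}, (A4) and (A6)(iii), the integrand in the second line of \eqref{eq:ito} is thus at most $C(1+\En(v))$. Put $\varrho=(1+\|\xi\|)(1+\|u\|)$. Convexity gives $\Psi(v)\le\Psi(s_*)+\xi(v-s_*)$, so $1+\En(v)\le C\varrho$. Also $(\eta,\xi+F(u))\ge\|\xi\|^2-C\varrho$. Young's inequality now gives
\begin{equation}\label{eq:energy}
\Lambda(u(t))+\frac12\int_0^t\|\xi\|^2\le\Lambda(u_0)+C\int_0^t(1+\|u\|^2)+M_{a,f}(t),
\end{equation}
with $C$ independent of $T$ as well.

By \eqref{eq:jump}, we have $|f|\le b+g$ with
\[
b=C(1+\|\xi\|)\|J\|,\qquad g=\min\{Q(v,z),\En(v+J)\}.
\]
We apply Lemma \ref{lem:gron} to \eqref{eq:energy} with
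\[
X=1+\En_\lambda(u),\qquad D=\frac12\int_0^\cdot\|\xi\|^2,\qquad Y=1+\En(u_0)+\sup_{t\le T}\|u(t)\|^2 .
\]
Its hypotheses hold. Indeed, $\|a\|_U^2+\int_Zb^2\,\d\nu\le C(1+\|\xi\|^2)Y$ and $S\ge1$. Moreover, (E$_{2q}$) and $\En(v)\le\En_\lambda(u)$ give $\int_Zg^q\,\d\nu\le CX^q$. Using \eqref{eq:first}, we obtain
\begin{equation}\label{eq:second}
\E\sup_{t\le T}\En(v_\lambda(t))^q+\E\Big(\int_0^T\|\xi_\lambda\|^2\Big)^q\le C\big(1+\E\,\En(u_0)^q+\E\|u_0\|^{2q}\big).
\end{equation}
This holds always for $q=1$, and for $q=r/2$ under (E$_r$).

\begin{remark}\label{rem:small}
Suppose that $L=\infty$ and $C_J<1$. Then $J(v,z)\le-1$ for all $z$ when $v$ is a large constant, so $\nu(Z)<\infty$ by \eqref{eq:growth}. The Taylor bound in Lemma \ref{lem:key} can fail only at points where $v>\overline v$. There $\delta C_J\le v+J\le v$, and convexity gives
\[
\Psi(v+J)-\Psi(v)-\xi J\le(\beta(v+J)-\xi)J\le\big(|\xi|+|\beta(\delta C_J)|\big)|J| .
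\]
So $Q$ is replaced by $Q+Cb$ in \eqref{eq:jump}. This only changes the constant in $b$, and adds $C\int_Zb\,\d\nu\le C\varrho$ to the drift. Hence \eqref{eq:energy} and \eqref{eq:second} remain valid.
\end{remark}

\noindent\emph{Third estimate.}
Let $(u,v,\xi)$ and $(u',v',\xi')$ solve \eqref{eq:approx} with parameters $\lambda,\lambda'\in[0,1]$, possibly with different data. Put
\[
w=u-u',\qquad\kappa=(\lambda+\lambda')(\|\xi\|+\|\xi'\|)^2,\qquad N=J(v,z)-J(v',z).
\]
Since $w=v-v'+\lambda\xi-\lambda'\xi'$ and $\beta$ is monotone,
\[
(w,\xi-\xi')\ge-\kappa,\qquad\|v-v'\|^2\le2\|w\|^2+4\kappa .
\]
Therefore (F2) and the Lipschitz conditions give
\[
\|w(t)\|^2+2\eps\int_0^t\|\nabla w\|^2\le\|w(0)\|^2+C\int_0^t(\|w\|^2+\kappa)+M_{a,f}(t).
\]
Here $|f|\le b+g$ with $b=2\|w\|\|N\|$ and $g=\|N\|^2$, and
\[
\|a\|_U^2+\int_Zb^2\,\d\nu\le C\|w\|^2(\|w\|^2+\kappa),\qquad\int_Zg\,\d\nu\le C(\|w\|^2+\kappa).
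\]
Lemma \ref{lem:gron}, with $X=\|w\|^2$, $Y=\|w(0)\|^2+\int_0^T\kappa$ and $q=1$, yields
\begin{equation}\label{eq:third}
\|u-u'\|_{\mathcal X_2}^2\le C\,\E\|w(0)\|^2+C(\lambda+\lambda')\,\E\int_0^T\big(\|\xi\|^2+\|\xi'\|^2\big).
\end{equation}

\subsection{Passage to the limit and uniqueness}
Taking $\lambda=\lambda'=0$ in \eqref{eq:third} proves uniqueness. In that case $\kappa=0$, and (L$_r$) reads $\int_Zg^{r/2}\,\d\nu\le CX^{r/2}$. So Lemma \ref{lem:gron} applies with $q=r/2$, which proves (c).

By \eqref{eq:second} and \eqref{eq:third}, $u_\lambda$ converges in $\mathcal X_2$, as $\lambda\to0$, to an adapted c\`adl\`ag process $u$. Also $v_\lambda=u_\lambda-\lambda\xi_\lambda\to u$ in $L^2(\Omega\times(0,T)\times\OO)$, and almost everywhere along a sequence. The functions $\beta(v_\lambda)$ are bounded in this space, and $|\beta|$ blows up at the finite endpoints. Fatou's lemma therefore gives $0<u<L$ almost everywhere. It follows that $\xi_\lambda\to\beta(u)$ almost everywhere, hence weakly in $L^2$.

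Every other term of \eqref{eq:approx} converges strongly, by the Lipschitz conditions and the It\^o isometry. So $u$ satisfies the equation almost surely at each time, and then at all times by right-continuity. Finally, (a) and (b) follow from \eqref{eq:first} and \eqref{eq:second} by Fatou's lemma and the lower semicontinuity of $\Psi$. The proof is complete in the Neumann case.

\subsection{The Dirichlet case}\label{ssec:dir}
It remains only to construct $\psi$ satisfying \eqref{eq:psi}. The choice $\Psi_\lambda$ is not available, because $\beta_\lambda(0)\ne0$ and so $\beta_\lambda(y)\notin H^1_0(\OO)$ for $y\in H^1_0(\OO)$.

Since $\Psi''$ is convex and $\beta(0^+)=-\infty$, there is $s_0\in(0,L/2)$ such that $\beta\le0$ and $\Psi''$ is nonincreasing on $(0,2s_0]$. Replacing $\zeta$ by $\min\{\zeta,s_0\}$, we may assume $\zeta\le s_0$. Let $\lambda$ be so small that $R_\lambda s_0\le2s_0$. Then, on $(-\infty,s_0]$, we have $\beta_\lambda\le0$, and $\Psi_\lambda''$ is nonincreasing by \eqref{eq:der}. In particular $R_\lambda\zeta\ge\zeta$, so that
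\[
|\beta_\lambda(\zeta)|\le|\beta(\zeta)|,\qquad\Psi_\lambda''(\zeta)\le\Psi''(\zeta).
\]
With $\chi(t)=t-\arctan t$, define $\psi$ by $\psi(x,0)=\Psi_\lambda(0)$ and
\[
\psi_s(x,s)=\chi\big(\min\{\beta_\lambda(s)-\beta_\lambda(\zeta(x)),0\}\big)+\chi\big(\max\{\beta_\lambda(s),0\}\big).
\]
At most one of the two terms is nonzero, $\chi'(0)=0$, and $0\le\chi'\le1$. This gives the first line of \eqref{eq:psi}, with $m=|\beta(\zeta)|+\pi/2$.

The right-hand side is a Lipschitz $C^1$ function of $(s,\zeta)$ that vanishes at $(0,0)$. Hence $\psi_s(\cdot,y)\in H^1_0(\OO)$ for $y\in H^1_0(\OO)$. The second term contributes a nonnegative amount to $\nabla y\cdot\nabla[\psi_s(\cdot,y)]$. The first contributes only where $y<\zeta$. There its contribution is a factor in $[0,1]$ times
\[
\Psi_\lambda''(y)|\nabla y|^2-\Psi_\lambda''(\zeta)\nabla\zeta\cdot\nabla y
\ge\Psi_\lambda''(\zeta)\big(|\nabla y|^2-\nabla\zeta\cdot\nabla y\big)
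\ge-\tfrac14\Psi''(\zeta)|\nabla\zeta|^2 .
\]
The last function is integrable by (D). This proves \eqref{eq:psi} and completes the proof of Theorem \ref{thm:wp}.\qed

\section{Proof of Theorem \ref{thm:inv}}\label{sec:inv}

We follow the Krylov--Bogoliubov scheme, as do \cite{SZ,DFSZ}. By Theorem \ref{thm:wp}(b), right-continuity and lower semicontinuity, $u^x(t)\in\A$ for all $t$. Uniqueness and Theorem \ref{thm:wp}(c) imply in the usual way that $(P_t)$ is a Markov--Feller semigroup on $\A$.

\subsection{Existence and support}
Taking expectations in (F2), we find constants $c,C>0$, independent of $x$ and $t$, such that
\begin{equation}\label{eq:lyap}
\E\|u^x(t)\|^2+c\,\E\int_0^t\|u^x\|_V^2\le\|x\|^2+Ct .
\end{equation}
For $L<\infty$ this is immediate, since $u^x$ is bounded. For $L=\infty$, the noise terms are absorbed by the hypothesis, because
\[
\eps\|\nabla y\|^2+C_0\|y\|^2\ge\min\{\eps,C_0\}\|y\|_V\|y\|\ge\min\{\eps,C_0\}K_2^{-1}\|y\|^2 .
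\]
By Lemma \ref{lem:gron}, the local martingale in \eqref{eq:energy} is a martingale. Take expectations there, use $\Lambda(y)\ge-\|m\|\|y\|$, and let $\lambda\to0$. With \eqref{eq:lyap}, this gives
\[
\E\int_0^t\|\beta(u^x)\|^2\le C\big(1+\En(x)+\|x\|^2+t\big).
\]
Let $\Theta(y)=\|y\|_V^2+\|\beta(y)\|^2$ if $y\in V$ and $0<y<L$, and $\Theta(y)=+\infty$ otherwise. We have shown that
\[
\limsup_{t\to\infty}\frac1t\int_0^tP_s\Theta(x)\,\d s\le C_*\qquad\text{for all }x\in\A,
\]
with $C_*$ independent of $x$. The sublevel sets of $\Theta$ are compact in $H$, by Rellich's theorem and Fatou's lemma. They lie in $\A_{\rm str}$, since $\En(y)\le C(1+\|\beta(y)\|)(1+\|y\|)$. So the time-averaged laws are tight in $\A$, and an invariant measure exists.

For any invariant measure $\gamma$, invariance and Fatou's lemma give $\int\min\{\Theta,n\}\,\d\gamma\le C_*$ for all $n$. Hence $\int\Theta\,\d\gamma\le C_*$ and $\gamma(\A_{\rm str})=1$. The invariant measures thus form a tight, closed, convex set. By the Krein--Milman theorem it has an extreme point, and extreme invariant measures are ergodic \cite[Section 3.2]{DPZ}.

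\subsection{Uniqueness and mixing}
Let $\alpha=\eps\rho_1-C_G/2-C_J-\sqrt{C_F}>0$. By (F2), monotonicity and Poincar\'e's inequality, $\E\|u^x(t)-u^y(t)\|^2\le e^{-2\alpha t}\|x-y\|^2$. For Lipschitz $\varphi$ and invariant $\gamma$, it follows that
\[
\Big|P_t\varphi(x)-\int_\A\varphi\,\d\gamma\Big|\le\operatorname{Lip}(\varphi)\,e^{-\alpha t}\int_\A\|x-y\|\,\gamma(\d y).
\]
The last integral is finite, so this is exponential mixing, and it determines $\gamma$. Bounded Lipschitz functions are dense in $L^2(\gamma)$, where $P_t$ is a contraction. Hence $P_t\varphi\to\int\varphi\,\d\gamma$ in $L^2(\gamma)$ for every $\varphi\in L^2(\gamma)$, which is strong mixing.\qed

\section{Proof of Proposition \ref{prop:false}}\label{sec:ex}

In all three examples $F=0$ and $G=0$. In the last two, $\nu$ is finite, $J(v,z)(x)=j(v(x),z)$, and the data are constant in space. By uniqueness the solution stays constant in space, and between the points of $\mu$ it solves
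\begin{equation}\label{eq:ode}
\dot u=-\beta(u)-\int_Zj(u,z)\,\nu(\d z).
\end{equation}

\subsection{Dirichlet conditions}
Take $L=1$, $\Psi(s)=-\ln s-\ln(1-s)$, $J=0$ and $u_0=1/2$. The assumptions hold. A solution would provide some $y\in H^1_0(\OO)$ with $0<y<1$ and $\beta(y)\in H$. Since $1/y\le3+2|\beta(y)|$, we would have $1/y\in H$. By Hardy's inequality, $y/\dist(\cdot,\partial\OO)\in H$. The product $1/\dist(\cdot,\partial\OO)$ would then be integrable, which is false. This proves (i).

\subsection{Continuous dependence}
Take $\Psi$ as in \eqref{eq:FH}, $Z=(0,1)$ with Lebesgue measure, and
\[
j(s,z)=\min\Big\{\tfrac18,\ z^{-1/r}\dist\big(s,\R\setminus(\tfrac12,\tfrac34)\big)\Big\}.
\]
Since $z^{-2/r}$ is integrable and $j$ vanishes near the endpoints, (A6) holds with $\delta=1/2$ and $C_J$ large. The constant $1/2$ is a solution.

Let $u^h$ start from $1/2+h$, with $0<h<1/8$. By \eqref{eq:ode}, we have $c_0h\le u^h-1/2\le h$ on $[0,T]$ before the first point of $\mu$, with $c_0>0$ independent of $h$. This point occurs before $T$ with probability $1-e^{-T}$, and its mark is uniform and independent of its time. Therefore
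\[
h^{-r}\,\big\|u^h-\tfrac12\big\|_{\mathcal X_r}^r\ge c\int_0^1\min\Big\{\frac1{8h},\ c_0z^{-1/r}\Big\}^r\,\d z .
\]
As $h\to0$, the right-hand side increases to $c\,c_0^r\int_0^1z^{-1}\,\d z=+\infty$. This proves (ii).

\subsection{Energy moments}
Let $q=r/2>1$, and fix $K\ge2$ with $(q-1)K>q$. Take $L=\infty$, $\Psi(s)=s\ln s+e^s$, $Z=\{1,2,\dots\}$, and
\[
\nu(\{n\})=c_0n^{-2}e^{-(K-1)n},\qquad
j(s,n)=(K-1)\,n\,\min\big\{1,\dist(s,\R\setminus(n,n+3))\big\}.
\]
Assumption (A2) holds, and $s\le s+j(s,n)\le Ks$. For each $s$, at most three indices have $j(s,n)\neq0$, and they satisfy $n<s<n+3$. For these,
\[
\big(\Psi''(s)+\Psi''(K(1+s))\big)\,j(s,n)^2\,\nu(\{n\})\le c_0C_Ke^n\le c_0C_K\Psi(s).
\]
Also $\sum_nn^2\nu(\{n\})\le Cc_0$. So (A6) holds with $\delta=1$ and $C_J=K$ if $c_0$ is small.

Let $u_0=\mathsf n+2$, where $\mathsf n$ is $\mathscr F_0$-measurable and $\P(\mathsf n=n)$ is proportional to $n^{-2}e^{-qn}$ for $n\ge1$. Then $u_0$ has all moments, and $\En(u_0)\in L^q(\Omega)$. For $u\ge1$, equation \eqref{eq:ode} gives $-Ce^u\le\dot u\le0$. So there is $c_1\in(0,T/2)$ such that a trajectory starting from $s\ge2$ needs time at least $c_1e^{-s}$ to descend by $1$.

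Let $B_n$ be the event that $\mathsf n=n$ and that $\mu$ has exactly one point in $(0,T]\times Z$, with mark $n$ and time less than $c_1e^{-n-2}$. These events are disjoint, and
\[
\P(B_n)\ge c\,n^{-4}e^{-(q+K)n}.
\]
On $B_n$, the solution jumps from $[n+1,n+2]$ into $[Kn+1,Kn+2]$. It then stays above $Kn$ for a time at least $c_1e^{-Kn-2}$. Hence both $\|\Psi(u)\|_{L^\infty(0,T;L^1(\OO))}$ and $\int_0^T\|\beta(u)\|^2$ are at least $ce^{Kn}$ on $B_n$. Their $q$-th moments are bounded below by
\[
c\sum_nn^{-4}e^{((q-1)K-q)n}=+\infty .
\]
This proves (iii).\qed

\begin{thebibliography}{99}

\bibitem{BR} A. Bensoussan and A. R\u{a}\c{s}canu, \emph{Stochastic variational inequalities in infinite dimensional spaces}, Numer. Funct. Anal. Optim. 18 (1997), 19--54.

\bibitem{Ber} F. Bertacco, \emph{Stochastic Allen--Cahn equation with logarithmic potential}, Nonlinear Anal. 202 (2021), 112122.

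\bibitem{Bre} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{BLZ} Z. Brze\'zniak, W. Liu and J. Zhu, \emph{Strong solutions for SPDE with locally monotone coefficients driven by L\'evy noise}, Nonlinear Anal. Real World Appl. 17 (2014), 283--310.

\bibitem{DPZ} G. Da Prato and J. Zabczyk, \emph{Ergodicity for infinite dimensional systems}, Cambridge University Press, 1996.

\bibitem{DFSZ} A. Di Primio, M. Fritz, L. Scarpa and M. Zanella, \emph{An Allen--Cahn equation with jump-diffusion noise for biological damage and repair processes}, arXiv:2602.17495 (2026).

\bibitem{Gy} I. Gy\"ongy, \emph{On stochastic equations with respect to semimartingales III}, Stochastics 7 (1982), 231--254.

\bibitem{GK} I. Gy\"ongy and N. V. Krylov, \emph{On stochastic equations with respect to semimartingales II. It\^o formula in Banach spaces}, Stochastics 6 (1982), 153--173.

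\bibitem{MR} C. Marinelli and M. R\"ockner, \emph{On maximal inequalities for purely discontinuous martingales in infinite dimensions}, S\'eminaire de Probabilit\'es XLVI, Lecture Notes in Math. 2123, Springer, 2014, 293--315.

\bibitem{Nov} A. A. Novikov, \emph{On discontinuous martingales}, Theory Probab. Appl. 20 (1975), 11--26.

\bibitem{SZ} L. Scarpa and M. Zanella, \emph{Degenerate Kolmogorov equations and ergodicity for the stochastic Allen--Cahn equation with logarithmic potential}, arXiv:2206.09724 (2022).

\bibitem{Zal} A. Z\u{a}linescu, \emph{Stochastic variational inequalities with jumps}, Stochastic Process. Appl. 124 (2014), 785--811.

\end{thebibliography}

\end{document}
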